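# Vanishing discount for potential mean field games: all Mather measures, and finitely many players

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masoero proved that the renormalized discounted value of a potential mean field game converges to a corrector $\chi_0$ as the discount $\delta$ tends to $0$. We extend this theorem to continuous non-separable Lagrangians, with or without diffusion, and characterize $\chi_0$ by all Mather measures. We then prove, for regular non-convex interactions, that the cooperative $N$-player problem selects the same corrector whenever $N\delta/\log N\to\infty$. In a smooth example, selection fails along every sequence with $N\delta$ bounded. The main tool is the optimal global rate $\log N/N$ for non-convex mean field control, with a constant linear in the horizon.

## 1. Setting and results

### 1.1 Setting

Let $\mathcal P$ be the space of probability measures on $\mathbb T^d$, with the 1-Wasserstein distance $\mathbf d$. Fix $\nu\ge0$. A *path* is a continuous curve $m_t\in\mathcal P$ with a Borel drift $a_t(x)$ such that $\int|a_t|^2dm_t$ is locally integrable and
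$$\partial_tm=\nu\Delta m-\operatorname{div}(am).$$
Put
$$\ell(m,a)=\int L(x,a(x),m)\,m(dx),\qquad V_\delta(m)=\inf_{m_0=m}\int_0^\infty e^{-\delta t}\ell(m_t,a_t)\,dt .$$

**Hypothesis (A).** $L$ is continuous and convex in $a$. For some constant $C_0$ and modulus $\omega$,
$$C_0^{-1}|a|^2-C_0\le L\le C_0(1+|a|^2),$$
$$|L(x,a,m)-L(x',a,m')|\le\omega\big(|x-x'|+\mathbf d(m,m')\big)(1+|a|^2).$$

A *cylinder function* has the form $\Phi(m)=g(\int f_1dm,\dots,\int f_kdm)$ with $g,f_i$ smooth. Its derivative is $D_m\Phi(m,x)=\sum_i\partial_ig\,\nabla f_i(x)$.

Let $\mu$ be a probability measure on $\mathcal P$ and let $b\in L^2(m(dx)\mu(dm);\mathbb R^d)$. The pair $(\mu,b)$ is *closed* if, for every cylinder function $\Phi$,
$$\iint\big(b\cdot D_m\Phi+\nu\operatorname{div}_xD_m\Phi\big)\,m(dx)\mu(dm)=0.$$
Its *action* is $\int\ell(m,b(m,\cdot))\,\mu(dm)$. The set $\mathfrak M$ of (projected) *Mather measures* consists of the first components of closed pairs of minimal action.

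With $\lambda$ the constant of Theorem 1, a function $\chi\in C(\mathcal P)$ is a *subsolution* if
$$\chi(m_0)\le\int_0^t(\ell(m_s,a_s)+\lambda)\,ds+\chi(m_t)$$
for all paths and all $t$. It is a *corrector* if, for all $m_0$ and $t$, the infimum of the right side equals $\chi(m_0)$.

For the $N$-player problem we need more regularity. Write $\mathcal F\in\mathcal K(K)$ if $\mathcal F\in C(\mathcal P)$ and there is a continuous map $\phi$ from $\mathbb T^d$ to a separable Hilbert space $\mathsf H$ such that $|\phi|^2\le K$ and both functions
$$m\mapsto\tfrac12\Big|\int\phi\,dm\Big|^2\pm\mathcal F(m)$$
are convex. For suitable $K$, this class contains:

- cylinder functions;
- pair interactions $\iint w(x-y)\,m(dx)m(dy)$ with $\sum_k|\hat w(k)|<\infty$;
- functions that are $C^{1,1}$ for the $H^{-s}$ norm with $s>d/2$ (take $\phi(x)=C\delta_x$).

**Hypothesis (B).** (A) holds, $\nu=1$, and $L=L_0(x,a)+\mathcal F(m)$, where $\kappa^{-1}I\le D^2_{aa}L_0\le\kappa I$ and $\mathcal F\in\mathcal K(K)$.

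For $\mathbf x\in(\mathbb T^d)^N$ let $m_{\mathbf x}=\frac1N\sum_i\delta_{x^i}$ and
$$V^N_\delta(\mathbf x)=\inf\mathbb E\int_0^\infty e^{-\delta t}\Big(\frac1N\sum_iL_0(X^i_t,\alpha^i_t)+\mathcal F(m_{\mathbf X_t})\Big)dt .$$
Here $dX^i=\alpha^idt+\sqrt2\,dW^i$ and $\mathbf X_0=\mathbf x$. The infimum is over all filtered probability spaces and progressive controls that are square integrable on bounded time intervals.

### 1.2 Previous results

**Selection.** Davini, Fathi, Iturriaga and Zavidovique [7] proved convergence of the discounted solutions on compact manifolds. Masoero [13] proved that $V_\delta+\lambda/\delta$ converges when $\nu=1$ and $L=H^*(x,-a)+\mathcal F(m)$. He assumes that $H$ and $\mathcal F$ are $C^2$, that $C^{-1}I\le D^2_{pp}H\le CI$, and further derivative bounds. These hypotheses imply (A) and the condition on $L_0$ in (B). His formula for the limit uses only smooth Mather measures generated by the discounted problem itself. I know of no later improvement of this theorem.

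**Many players.** Cardaliaguet and Masoero [4] proved convergence of the $N$-player ergodic constants, without a rate. On a fixed horizon, Daudin, Delarue and Jackson [6] obtained the error $O(N^{-1/2})$ for data that are Lipschitz and semiconcave in $H^{-s}$. To my knowledge this is the best global bound for general non-convex problems, even with $C^\infty$ data. The rate $1/N$ is known locally, in the region of strong regularity [3]. Munoz [15] found the optimal, slower, rates for $\mathbf d$-Lipschitz data.

**Finite-dimensional analogues.** Here a viscosity $\varepsilon$ plays the role of $1/N$. The optimal vanishing viscosity rate is $\varepsilon\log(1/\varepsilon)$ [5]. Wang and Zhang [17] treated the joint limit with $\varepsilon/\delta\to0$. Mitake, Ni and Tran [14] found other limits when $\varepsilon\gtrsim\delta$. These results concern a fixed dimension.

### 1.3 New results

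**Theorem 1.** Assume (A). There is a unique $\lambda$ such that $v_\delta=V_\delta+\lambda/\delta$ is bounded uniformly in $\delta\in(0,1]$. The minimal action is attained and equals $-\lambda$. As $\delta\to0$, $v_\delta$ converges uniformly to a corrector $\chi_0$, which is the largest element of
$$\mathcal S=\Big\{\chi\text{ subsolution}:\ \int\chi\,d\mu\le0\ \text{ for all }\mu\in\mathfrak M\Big\}.$$

**Theorem 2 (main result).** Assume (B). There are $C$ and $\eta_N\to0$ such that, for all $N\ge2$, $\delta\in(0,1]$ and $\mathbf x$,
$$-C\min\Big\{\frac{\log N}{N\delta}+\eta_N,\ \frac{\log^2N}{N\delta}\Big\}\le V^N_\delta(\mathbf x)-V_\delta(m_{\mathbf x})\le\frac K{2N\delta}.\tag{1}$$
Consequently,
$$\sup_{\mathbf x}\Big|V_\delta^N(\mathbf x)+\frac\lambda\delta-\chi_0(m_{\mathbf x})\Big|\to0\qquad\text{as }\delta\to0\text{ and }\frac{N\delta}{\log N}\to\infty .$$
Moreover, the $N$-player ergodic constant $\lambda_N$ (any limit point of $-\delta V^N_\delta(\mathbf x)$ as $\delta\to0$) satisfies $|\lambda_N-\lambda|\le C\log N/N$.

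An error $N^{-1/2}$ per unit time would only reach $\delta\gg N^{-1/2}$. Theorem 2 therefore needs a better finite-horizon estimate.

**Theorem 3.** Assume (B). Let $T>0$, $\delta\ge0$ and $\mathcal G\in\mathcal K(K')$. Define $U^N$ and $U$ like $V^N_\delta$ and $V_\delta$, but with horizon $T$ and terminal cost $e^{-\delta T}\mathcal G$. With $M=KT+K'$,
$$-\frac{\kappa^2M(2+\log N)}{2N}\le U^N(\mathbf x)-U(m_{\mathbf x})\le\frac M{2N}.$$

**Theorem 4 (sharpness).** Let $L_0=|a|^2/4$ and $d\geq1$.

(a) There is a cylinder function $\mathcal F$ such that, along every sequence with $N\to\infty$ and $N\delta$ bounded,
$$\liminf\ \inf_{c\in\mathbb R}\ \sup_{\mathbf x}\big|V^N_\delta(\mathbf x)-c-\chi_0(m_{\mathbf x})\big|>0 .$$

(b) For $\mathcal F=0$, $\delta=0$ and $T=1$, there is a cylinder function $\mathcal G$ such that
$$U^N(\mathbf 0)-U(m_{\mathbf 0})\le-\frac{\log N}{2N}+\frac CN.$$

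Thus, for $\delta=N^{-\gamma}$ with $\gamma>0$, the corrector $\chi_0$ is selected for all data satisfying (B) **if and only if $\gamma<1$**. The window $1\ll N\delta\lesssim\log N$ is left open. The condition $\mathcal F\in\mathcal K(K)$ is not among the hypotheses of [13], and unlike semiconcavity it is two-sided. Theorem 1 does not use it.

### 1.4 Tools

Besides textbook facts, we use the following results.

**(S)** Every path is the flow of marginals of a weak solution of $dX=a_t(X)dt+\sqrt{2\nu}\,dW$ ([16], after embedding the torus in Euclidean space). Conversely, suppose $dX=\alpha\,dt+\sqrt{2\nu}\,dW$ with $\alpha$ square integrable. By Itô's formula and Jensen's inequality, $m_t=\mathrm{Law}(X_t)$ and $a_t(x)=\mathbb E[\alpha_t|X_t=x]$ form a path with $\ell(m_t,a_t)\le\mathbb EL(X_t,\alpha_t,m_t)$.

**(S∞)** [1, Theorem 7.1] Let $\sigma$ be a probability measure on $\mathbb R^{\mathbb N}$ and $c$ a Borel vector field with components in $L^1(\sigma)$. Suppose $\int c\cdot\nabla g\,d\sigma=0$ for all $g\in C^1_b$ depending on finitely many coordinates. Then for every $T$ there is a random solution of $\dot y=c(y)$ on $[0,T]$, coordinatewise absolutely continuous, with $y_t\sim\sigma$ for all $t$.

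**(F)** [10, 11, 12] Write $\mathrm{KL}$ for relative entropy. For a law $P$ of continuous trajectories on $[0,T]$, let $\mathcal H(P)$ be its entropy relative to the law of $X_0+\sqrt2W$ with the same initial distribution. If $\mathcal H(P)<\infty$, then $dX=\alpha^Pdt+\sqrt2\,dW$ under $P$ in the canonical filtration, and
$$\mathcal H(P)=\tfrac14\mathbb E\int_0^T|\alpha^P_t|^2dt.$$
Conversely, suppose $dX=\alpha\,dt+\sqrt2\,dW$ in some filtration, with $\alpha$ square integrable. Then the law $P$ of $X$ has $\mathcal H(P)<\infty$, and $\alpha_t^P=\mathbb E[\alpha_t|X_{[0,t]}]$.

## 2. Proof of Theorem 1

We follow the scheme of [7]. The next two lemmas replace the regularity and mollification arguments.

**Lemma 5.** There is a bounded modulus $\omega_1$ with the following property. Let $(m_t,a_t)$ be a path on $[0,1]$ with energy $\mathsf e=\int_0^1\int|a_t|^2dm_tdt$, and let $m'\in\mathcal P$. Then some path $(m'_t,a'_t)$ from $m'$ to $m_1$ satisfies, for all $\delta\ge0$,
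$$\int_0^1e^{-\delta t}\big(\ell(m'_t,a'_t)-\ell(m_t,a_t)\big)dt\le\omega_1(\mathbf d(m_0,m'))(1+\mathsf e).$$

*Proof.* We may assume $r=\mathbf d(m_0,m')>0$. Take $X$ from (S) and put $\alpha_t=a_t(X_t)$. Enlarge the initial σ-field to carry a vector $\zeta$ with $|\zeta|\le\sqrt d$, $X_0+\zeta\sim m'$ and $\mathbb E|\zeta|=r$. The event $\Gamma=\{|\zeta|>\sqrt r\}$ has probability at most $\sqrt r$. Let $h=1/\lceil r^{-1/4}\rceil$. Some interval $J=[t_0,t_0+h]\subset[0,1]$ carries energy at most $h\mathsf e$.

Start $X'$ at $X_0+\zeta$, with the same noise as $X$ and the following drift.

- Off $\Gamma$, use $\alpha-\zeta$.
- On $\Gamma$, use $0$ before $J$, then $\alpha-\zeta'/h$ on $J$, and $\alpha$ after $J$. Here $\zeta'\in[-\frac12,\frac12)^d$ represents $X'_{t_0}-X_{t_0}$.

Then $X_1'=X_1$ and $\mathbf d(\mathrm{Law}(X'_t),m_t)\le C\sqrt r$.

Convexity and quadratic growth give
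$$|L(x,a,m)-L(x,a',m)|\le C(1+|a|+|a'|)|a-a'|.$$
So off $\Gamma$, and on $\Gamma$ after $J$, the Lagrangian increases by at most $(\omega(C\sqrt r)+C\sqrt r)(1+|\alpha_t|^2)$. The remaining part increases the expected cost by at most
$$C\big(\mathbb P(\Gamma)+h\mathsf e+\mathbb P(\Gamma)/h\big)\le Cr^{1/4}(1+\mathsf e).$$
The converse part of (S) concludes the proof. ∎

**Lemma 6.** If $(\mu,b)$ is closed and $T>0$, there is a random path on $[0,T]$ with $a_t=b(m_t,\cdot)$ and $m_t\sim\mu$ for every $t$.

*Proof.* Let $(f_i)$ enumerate the real trigonometric monomials. The map $\iota(m)=(\int f_i\,dm)_i$ is a homeomorphism onto a compact subset of $\mathbb R^{\mathbb N}$. Put
$$c^i(\iota(m))=\int\big(b(m,x)\cdot\nabla f_i+\nu\Delta f_i\big)\,m(dx),$$
and $c=0$ off $\iota(\mathcal P)$. By closedness, (S∞) applies to $\sigma=\iota_\#\mu$.

Almost surely, the resulting curve lies in $\iota(\mathcal P)$ at rational times, hence at all times. Its preimage has finite energy by Fubini's theorem. It solves the Fokker–Planck equation against every $f_i$, hence against all smooth functions. ∎

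By Lemma 6 and the chain rule, a closed pair is also closed against the $C^{1,1}$ test functions of [13]. The two definitions of Mather measure therefore agree.

**Step 1: compactness.** Clearly $|\delta V_\delta|\le C_0$. Concatenation of paths gives
$$V_\delta(m)=\inf_{m_0=m}\Big\{\int_0^te^{-\delta s}\ell\,ds+e^{-\delta t}V_\delta(m_t)\Big\}.\tag2$$
For $\delta\le1$, a path from $m$ that is optimal up to an error at most $1$ therefore has energy at most $C(1+V_\delta(m)-\inf V_\delta)$ on $[0,1]$. Lemma 5 gives
$$V_\delta(m')-V_\delta(m)\le C\omega_1(\mathbf d(m,m'))\big(1+V_\delta(m)-\inf V_\delta\big).$$
Taking $m$ almost minimizing bounds the oscillation of $V_\delta$ uniformly in $\delta$. The same inequality then gives equicontinuity.

Along some sequence $\delta\to0$, we thus have $V_\delta-\min V_\delta\to\chi_*$ uniformly and $\delta V_\delta\to-\lambda$, for some constant $\lambda$. Since $\ell+C_0\ge0$ and $e^{-\delta s}\to1$ uniformly on $[0,t]$, we can pass to the limit in (2). Hence $\chi_*$ is a corrector.

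**Step 2: boundedness.** For a path, put $A(t)=\int_0^t(\ell+\lambda)ds$. For any subsolution $\chi$, Fubini's theorem gives
$$\int_0^\infty e^{-\delta t}(\ell+\lambda)dt=\delta\int_0^\infty e^{-\delta t}A(t)dt\ge\chi(m_0)-\delta\int_0^\infty e^{-\delta t}\chi(m_t)dt.\tag3$$
Taking $\chi=\chi_*$ bounds $v_\delta$ from below.

Next, concatenate paths that are $2^{-k}$-optimal for $\chi_*$ on $[k,k+1]$. Then $A\le\operatorname{osc}\chi_*+2$ at integer times. Since $\ell\ge-C_0$, we get $A\le C$ at all times. The identity in (3) now bounds $v_\delta$ from above.

Boundedness determines $\lambda$ uniquely. By (2), every uniform limit point of $v_\delta$ as $\delta\to0$ is a corrector.

**Step 3: the inequality for all closed pairs.** Insert the random path of Lemma 6 into (2) and take expectations. After division by $(1-e^{-\delta t})/\delta$, this gives
$$\delta\int v_\delta\,d\mu\le\operatorname{action}(\mu,b)+\lambda.\tag4$$
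Letting $\delta\to0$ shows that every closed pair has action at least $-\lambda$.

**Step 4: identification of the limit.** Suppose $\delta_n\to0$ and $v_{\delta_n}\to\chi_0$ uniformly. Fix $\bar m$, and choose paths $(m^n,a^n)$ from $\bar m$ that are $\delta_n$-optimal for $V_{\delta_n}$. Define probability measures $\sigma_n$ on $\mathcal P\times\mathbb T^d\times\mathbb R^d$ by
$$\int\varphi\,d\sigma_n=\delta_n\int_0^\infty e^{-\delta_nt}\int\varphi(m^n_t,x,a^n_t(x))\,m^n_t(dx)\,dt.$$
We have $\int L\,d\sigma_n\to-\lambda$, so $\int|a|^2d\sigma_n$ is bounded. A subsequence converges weakly to some $\sigma$. Its $(m,x)$-marginal has the form $m(dx)\mu(dm)$, because this property is weakly closed.

For a cylinder function $\Phi$,
$$\int(a\cdot D_m\Phi+\nu\operatorname{div}_xD_m\Phi)\,d\sigma_n=\delta_n\int_0^\infty e^{-\delta_nt}\frac d{dt}\Phi(m^n_t)\,dt=O(\delta_n).$$
The second moment bound lets us pass to the limit. So $(\mu,b)$ is closed, where $b=\mathbb E_\sigma[a|m,x]$. By Jensen's inequality and lower semicontinuity, its action is at most $-\lambda$. Hence the minimal action is $-\lambda$, and $\mu\in\mathfrak M$.

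Now (4) gives $\chi_0\in\mathcal S$. For any $\chi\in\mathcal S$, (3) gives
$$\chi_0(\bar m)\ge\chi(\bar m)-\int\chi\,d\mu\ge\chi(\bar m).$$
Every limit point is therefore the largest element of $\mathcal S$, and the whole family converges. ∎

The last argument shows that $\mathfrak M$ can be replaced by any subset containing one such limit measure $\mu$ for each $\bar m$ in a dense set. This recovers the formula of [13].

## 3. Proof of Theorem 3

### 3.1 Upper bound

Take a path from $m_{\mathbf x}$ and the process $X$ given by (S). Let $X^1,\dots,X^N$ be independent, with $X^i$ distributed as $X$ conditioned on $X_0=x^i$. Then $\mathbb Em_{\mathbf X_t}=m_t$, and the averaged $L_0$-cost equals that of the path.

Concavity of $\mathcal F-\frac12|\int\phi\,dm|^2$ and independence give
$$\mathbb E\mathcal F(m_{\mathbf X_t})-\mathcal F(m_t)\le\tfrac12\mathbb E\Big|\int\phi\,d(m_{\mathbf X_t}-m_t)\Big|^2\le\frac K{2N}.$$
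The same holds for $\mathcal G$ with $K'$. This proves the upper bound in Theorem 3. On an infinite horizon, it proves the upper bound in (1).

### 3.2 Two lemmas

For the lower bound, we condition the particles on a Gaussian observation of their empirical measure. For Gibbs measures, this idea appears in the Hubbard–Stratonovich transform and in the decompositions of Eldan [9] and El Alaoui–Montanari [8]. Lemma 7 makes it available for non-quadratic control costs. See [2] for a related study of convexity on diffusion laws.

Let $\Omega=C([0,T];\mathbb T^d)$. For a law $P$ on $\Omega^n$ with $\mathcal H(P)<\infty$, put
$$\mathcal A_n(P)=\mathbb E^P\int_0^Te^{-\delta t}\sum_{i=1}^nL_0(X^i_t,\alpha^{P,i}_t)\,dt.$$
Let $\bar P$ be the average of the $n$ one-particle marginals of $P$. Applying (F) and Jensen's inequality to a particle with an independent uniform index gives
$$\mathcal A_1(\bar P)\le\tfrac1n\mathcal A_n(P).\tag5$$
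Write $\mathrm{KL}_\tau$ for the relative entropy of restrictions to $[0,\tau]$.

**Lemma 7.** Let $P=\int P_y\,\pi(dy)$, where the $P_y$ have the same initial law and $\int\mathcal H(P_y)d\pi<\infty$. For every $\tau\le T$,
$$\frac{2e^{-\delta\tau}}\kappa\int\mathrm{KL}_\tau(P_y|P)\,d\pi\le\int\mathcal A_n(P_y)\,d\pi-\mathcal A_n(P)\le2\kappa\int\mathrm{KL}(P_y|P)\,d\pi .$$

*Proof.* Let $(Y,X)$ have law $\pi(dy)P_y$, and regard $Y$ as part of the initial condition. By (F), $X$ has drift $\hat\alpha=\alpha^{P_Y}$ in the enlarged filtration, and $\alpha^P_t=\mathbb E[\hat\alpha_t|X_{[0,t]}]$.

Expand $L_0$ around $\alpha^P$. The linear term has mean zero. So the middle quantity lies between $\frac1{2\kappa}$ and $\frac\kappa2$ times $\mathbb E\int_0^Te^{-\delta t}|\hat\alpha-\alpha^P|^2dt$. Finally, orthogonality, (F) and the chain rule for entropy give
$$\mathbb E\int_0^\tau|\hat\alpha-\alpha^P|^2dt=\mathbb E\int_0^\tau\big(|\hat\alpha|^2-|\alpha^P|^2\big)dt=4\int\mathrm{KL}_\tau(P_y|P)\,d\pi.\qquad∎$$

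The second lemma is a Laplace bound that does not depend on the dimension.

**Lemma 8.** Let $\Lambda$ be a convex $C^{1,1}$ function on a Euclidean space, with $|\nabla\Lambda|^2\le M$ and $\Delta\Lambda\le D$. Let $G$ be a standard Gaussian vector, and put
$$S=\sup_y\big(\Lambda(y)-\tfrac12|y|^2\big),\qquad F(\beta)=\log\mathbb E\,e^{\beta\Lambda(G/\sqrt\beta)}.$$
Then, for $\beta\ge\beta_0>0$,
$$F(\beta)\le\beta S+\frac{\beta_0M}2+\frac D2\Big(1+\log\frac\beta{\beta_0}\Big).$$

*Proof.* Let $\langle\cdot\rangle$ denote the average under the density proportional to $e^{\beta(\Lambda-|y|^2/2)}$. Differentiation gives $F'=\langle\Lambda-\frac12y\cdot\nabla\Lambda\rangle$. Integration by parts gives $\langle y\cdot\nabla\Lambda\rangle=\langle|\nabla\Lambda|^2+\beta^{-1}\Delta\Lambda\rangle$. Hence
$$F'(\beta)=\Big\langle\Lambda-y\cdot\nabla\Lambda+\tfrac12|\nabla\Lambda|^2\Big\rangle+\frac{\langle\Delta\Lambda\rangle}{2\beta}.$$
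With $z=\nabla\Lambda(y)$, convexity bounds the first integrand:
$$\Lambda(y)+z\cdot(z-y)-\tfrac12|z|^2\le\Lambda(z)-\tfrac12|z|^2\le S.$$
So $F'\le S+D/(2\beta)$.

Gaussian concentration and the bound on $\Delta\Lambda$ give
$$F(\beta_0)\le\beta_0\mathbb E\Lambda(G/\sqrt{\beta_0})+\frac{\beta_0M}2\le\beta_0\Lambda(0)+\frac D2+\frac{\beta_0M}2 .$$
Since $\Lambda(0)\le S$, integration from $\beta_0$ to $\beta$ proves the claim. ∎

### 3.3 Lower bound

**Step 1: finite-dimensional features.** Let $\phi$ and $\phi'$ be the maps associated with $\mathcal F$ and $\mathcal G$. We may take both with values in $\mathsf H$. Define $\Xi:\Omega\to L^2(0,T;\mathsf H)\oplus\mathsf H$ by
$$\Xi(X)=\big((e^{-\delta t/2}\phi(X_t))_t,\ e^{-\delta T/2}\phi'(X_T)\big).$$
For a law $Q$ on $\Omega$ with time marginals $Q_t$, write $\Xi(Q)=\int\Xi\,dQ$ and
$$\mathcal C(Q)=\int_0^Te^{-\delta t}\mathcal F(Q_t)dt+e^{-\delta T}\mathcal G(Q_T)+\tfrac12|\Xi(Q)|^2 .$$
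The function $\mathcal C$ is bounded, continuous and convex.

Fix $k$. Let $\xi$ be the orthogonal projection of $\Xi$ obtained by averaging over the $2^k$ dyadic intervals of $[0,T]$ and keeping the first $k$ coordinates in $\mathsf H$. Then $|\xi(Q)|\uparrow|\Xi(Q)|$ as $k\to\infty$.

The vector $\xi$ splits into orthogonal blocks $\xi_j$, one for each interval and one for the terminal term. Let $t_j$ be the right endpoint of the interval, or $T$ for the terminal block. The block $\xi_j$ depends only on $X_{[0,t_j]}$, and there are constants $b_j$ with
$$|\xi_j|^2\le b_je^{-\delta t_j},\qquad \sum_jb_j=M_k:=KTe^{\delta T2^{-k}}+K' .$$

Let $\mathcal Q=\{Q:Q_0=m_{\mathbf x},\ \mathcal H(Q)<\infty\}$ and
$$\Lambda(y)=\sup_{Q\in\mathcal Q}\big\{y\cdot\xi(Q)-\mathcal A_1(Q)-\mathcal C(Q)\big\}.$$
This function is finite, convex and $\sqrt{M_k}$-Lipschitz. Exchanging suprema, then using $|\xi(Q)|\le|\Xi(Q)|$ and (S), we get
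$$S:=\sup_y\big(\Lambda(y)-\tfrac12|y|^2\big)=-\inf_{Q\in\mathcal Q}\big\{\mathcal A_1(Q)+\mathcal C(Q)-\tfrac12|\xi(Q)|^2\big\}\le-U(m_{\mathbf x}).\tag6$$

**Step 2: the bound $\Delta\Lambda\le\kappa M_k/2$.** Fix $y$ and $j$, and put $c=2e^{-\delta t_j}/\kappa$. The functional
$$\mathcal B(Q)=\mathcal A_1(Q)+\mathcal C(Q)-y\cdot\xi(Q)+\Lambda(y)$$
has infimum $0$ on $\mathcal Q$. For $\theta\in(0,1)$, choose $Q^\theta$ with $\mathcal B(Q^\theta)\le\theta^2$. Along a sequence $\theta\to0$, the law of $\xi_j$ under $Q^\theta$ converges to a law $\rho$ on the ball $\{|z|^2\le b_je^{-\delta t_j}\}$.

For $Q\in\mathcal Q$, apply the left inequality of Lemma 7 to $R=(1-\theta)Q^\theta+\theta Q$. Since $\mathcal C$ is convex and $\mathcal B(R)\ge0$,
$$\theta^2+\theta\mathcal B(Q)\ge c\theta\,\mathrm{KL}_{t_j}(Q|R)\ge c\theta\,\mathrm{KL}(\xi_{j\#}Q\,|\,\xi_{j\#}R).$$
Divide by $\theta$ and use lower semicontinuity of entropy. This gives $\mathcal B(Q)\ge c\,\mathrm{KL}(\xi_{j\#}Q|\rho)$ for every $Q\in\mathcal Q$.

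For $h$ in the $j$-th block, the Gibbs variational inequality now gives
$$\Lambda(y+h)-\Lambda(y)=\sup_Q\{h\cdot\xi_j(Q)-\mathcal B(Q)\}\le c\log\int e^{h\cdot z/c}\rho(dz).$$
Sum this over $h=\pm\varepsilon u$, where $u$ runs through an orthonormal basis of the block:
$$\sum_u\big(\Lambda(y+\varepsilon u)+\Lambda(y-\varepsilon u)-2\Lambda(y)\big)\le\frac{\varepsilon^2}c\int|z|^2d\rho+O(\varepsilon^3)\le\frac{\kappa b_j}2\varepsilon^2+O(\varepsilon^3).$$
The remainder is uniform in $y$, because $\rho$ is supported in a fixed ball. Summing over $j$ gives $\Delta\Lambda\le\kappa M_k/2$ in distributions. Since $\Lambda$ is convex, its Hessian is bounded, so $\Lambda\in C^{1,1}$.

**Step 3: conditioning.** Take any $N$-player control from $\mathbf x$. Let $P$ be the law of $\mathbf X$, let $\hat Q=\frac1N\sum_i\delta_{X^i}$ be the empirical law of the trajectories, and put $Z=\xi(\hat Q)$. By (F), Jensen's inequality and dominated convergence, the cost of the control is at least $\lim_kJ_k$, where
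$$J_k=\tfrac1N\mathcal A_N(P)+\mathbb E\,\mathcal C(\hat Q)-\tfrac12\mathbb E|Z|^2 .$$

Set $\beta=N/(2\kappa)$ and $Y=Z+G/\sqrt\beta$, with $G$ an independent standard Gaussian vector. Let $\pi$ be the law of $Y$, let $\pi_0$ be the law of $G/\sqrt\beta$, and let $P_y$ be the law of $\mathbf X$ given $Y=y$. The mutual information of $\mathbf X$ and $Y$ is
$$I=\int\mathrm{KL}(P_y|P)\,d\pi=\frac\beta2\mathbb E|Z|^2-\mathrm{KL}(\pi|\pi_0).\tag7$$
In particular, $\int\mathcal H(P_y)d\pi=\mathcal H(P)+I<\infty$.

Almost surely, $\bar P_Y=\mathbb E[\hat Q|Y]$ belongs to $\mathcal Q$. The right inequality of Lemma 7, together with (5) and convexity of $\mathcal C$, gives
$$\tfrac1N\mathcal A_N(P)+\mathbb E\,\mathcal C(\hat Q)\ge\mathbb E\big[\mathcal A_1(\bar P_Y)+\mathcal C(\bar P_Y)\big]-\frac I\beta\ge\mathbb E\big[Y\cdot Z-\Lambda(Y)\big]-\frac I\beta .$$
The last inequality uses the definition of $\Lambda$ and $\xi(\bar P_Y)=\mathbb E[Z|Y]$.

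Since $\mathbb E[Y\cdot Z]=\mathbb E|Z|^2$, all terms in $|Z|^2$ cancel by (7). The Gibbs variational inequality then gives
$$J_k\ge-\int\Lambda\,d\pi+\frac1\beta\mathrm{KL}(\pi|\pi_0)\ge-\frac1\beta\log\int e^{\beta\Lambda}d\pi_0 .$$

Apply Lemma 8 with $D=\kappa M_k/2$ and $\beta_0=1/(2\kappa)$, and use (6):
$$J_k\ge U(m_{\mathbf x})-\frac{M_k}{2N}-\frac{\kappa^2M_k}{2N}(1+\log N).$$
Since $M_k\to M$ and $\kappa\ge1$, Theorem 3 follows. ∎

## 4. Proof of Theorem 2

The upper bound in (1) was proved in §3.1. For the lower bound, let
$$r=\sup_{\mathbf x}\big(V_\delta(m_{\mathbf x})-V^N_\delta(\mathbf x)\big)<\infty .$$
Suppose that $\mathcal G\in\mathcal K(K')$ and $\|\mathcal G-V_\delta\|_\infty\le\varepsilon$. Dynamic programming at time $T$ gives
$$V^N_\delta\ge U^N-e^{-\delta T}(r+\varepsilon),\qquad V_\delta\le U+e^{-\delta T}\varepsilon .$$
By Theorem 3,
$$(1-e^{-\delta T})\,r\le2\varepsilon e^{-\delta T}+C(KT+K')\frac{\log N}N.\tag8$$

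First take $T=\delta^{-1}\log N$, $\mathcal G=-\lambda/\delta$, $K'=0$ and $\varepsilon=\sup_{\delta\le1}\|v_\delta\|_\infty$. Then (8) gives $r\le C\log^2N/(N\delta)$.

Next take $T=1/\delta$. By §2, the family $\{v_\delta\}_{0<\delta\le1}$ is precompact in $C(\mathcal P)$. Cylinder functions are dense by the Stone–Weierstrass theorem. So for each $\varepsilon>0$, finitely many cylinder functions approximate the whole family within $\varepsilon$.

Adding a constant does not change $K'$. Hence (8) holds with some $K'=K'(\varepsilon)$ independent of $\delta$, and
$$r\le C\Big(\frac{\log N}{N\delta}+\eta_N\Big),\qquad\eta_N=\inf_{\varepsilon>0}\Big(\varepsilon+K'(\varepsilon)\frac{\log N}N\Big)\to0 .$$
This proves (1). The joint limit follows from Theorem 1. Multiplying (1) by $\delta$ and letting $\delta\to0$ gives the bound on $\lambda_N-\lambda$. ∎

## 5. Proof of Theorem 4

Throughout, $f(x)=\cos2\pi x_1$ and $z(m)=\int f\,dm$.

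### Part (a)

We construct two wells with equal mean field cost but different costs at order $1/N$. This is the mechanism seen in finite dimensions in [14].

**The example.** Let $m^s$ have density proportional to $e^{sf}$. The function $Z(s)=z(m^s)$ is odd and strictly increasing. Put
$$m^\pm=m^{\pm1},\qquad z_*=Z(1),\qquad J_\pm=\pm[z_*/2,\,3z_*/2].$$
Choose a smooth $p\ge0$ with zero set $J_+\cup J_-$, and a smooth $g$ with
$$g(z)=-\tfrac12(z-z_*)+(z-z_*)^2\ \text{ on }J_+,\qquad g(z)=\tfrac12(z+z_*)\ \text{ on }J_- .$$
Writing $z=z(m)$, define $\psi(m)=g(z)$ and
$$\mathcal F(m)=-g'(z)\int\Delta f\,dm+g'(z)^2\int|\nabla f|^2dm+p(z).$$

Along any path,
$$\ell+\frac d{dt}\psi(m_t)=\frac14\int|a_t+2g'(z)\nabla f|^2dm_t+p(z)\ge0 .\tag9$$
The right side vanishes on the stationary paths $(m^\pm,\pm\nabla f)$. Hence $\lambda=0$, the function $\psi$ is a subsolution, and $\delta_{m^\pm}\in\mathfrak M$.

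**The Mather measures.** Let $\mu\in\mathfrak M$. By (9), the random path of Lemma 6 on $[0,2]$ has $z(m_t)\in J_+\cup J_-$ and drift $-2g'(z)\nabla f$. By parabolic regularity, for $t\in[1,2]$ it is a positive classical solution with a deterministic upper bound.

Put $\mathcal E(m)=\int m\log m+2\psi(m)$. Then
$$\frac d{dt}\mathcal E(m_t)=-\int|\nabla\log m_t+2g'(z)\nabla f|^2dm_t .$$
The measures $m_1$ and $m_2$ have the same law, so the dissipation vanishes almost surely. Thus $\mu$-almost every $m$ equals $m^s$ with $s=-2g'(z(m))$. In particular $z=Z(-2g'(z))$.

On each interval $J_\pm$ the right side of this equation is nonincreasing, so $\pm z_*$ is its only solution there. Hence $\mu$ is carried by $\{m^+,m^-\}$, where $\psi=0$. Therefore $\psi\in\mathcal S$, and Theorem 1 gives
$$\chi_0\ge\psi,\qquad\chi_0(m^\pm)=\psi(m^\pm)=0.\tag{10}$$

**The $N$-player problem.** Suppose, for a contradiction, that along a sequence with $N\to\infty$ and $N\delta$ bounded,
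$$V:=V^N_\delta=c_N+\chi_0(m_{\mathbf x})+o(1)\quad\text{uniformly in }\mathbf x.\tag{11}$$
The function $V$ is the smooth solution of $\delta V-\Delta V+N|DV|^2=\mathcal F(m_{\mathbf x})$. Put
$$\Psi(\mathbf x)=\psi(m_{\mathbf x}),\qquad w=V-\Psi,\qquad q(m)=g''(z(m))\int|\nabla f|^2dm.$$
Direct computation gives $-\Delta\Psi+N|D\Psi|^2=\mathcal F-p-q/N$. So, where $p=0$,
$$\delta V-\frac qN=e^{2N\Psi}\operatorname{div}(e^{-2N\Psi}Dw)-N|Dw|^2=e^{2NV}\operatorname{div}(e^{-2NV}Dw)+N|Dw|^2.\tag{12}$$

Let $\pi_1$ and $\pi_2$ be the probability measures on $\{\mathbf x:z(m_{\mathbf x})\in J_+\}$ with densities proportional to $e^{-2N\Psi}$ and $e^{-2NV}$. Let $\zeta(\mathbf x)=\vartheta(z(m_{\mathbf x}))$, where $\vartheta$ is a smooth cutoff supported in the interior of $J_+$ and equal to $1$ near $z_*$. Then $|D\zeta|^2\le C/N$.

Multiply (12) by $N\zeta^2$, integrate by parts against $\pi_1$ and $\pi_2$ respectively, and complete the square. This gives
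$$\int(N\delta V-q)\zeta^2d\pi_1\le\frac CN,\qquad\int(N\delta V-q)\zeta^2d\pi_2\ge-\frac CN.\tag{13}$$

On the closed set $\{m:z(m)\in J_+\}$,
$$\mathcal E(m)=\mathrm{KL}(m|m^+)+2(z-z_*)^2+\text{const}.$$
Its unique minimizer is the interior point $m^+$. By (10), the same is true of $\int m\log m+2\chi_0(m)$. Sanov's theorem and (11) therefore show that $m_{\mathbf x}\to m^+$ in probability under both $\pi_1$ and $\pi_2$.

Since $N\delta$ is bounded and $\chi_0(m^+)=0$, (11) and (13) yield
$$N\delta\,c_N\to q(m^+)>0.$$
On $J_-$ we have $\mathcal E=\mathrm{KL}(\cdot|m^-)+\text{const}$, and the same argument yields $N\delta\,c_N\to q(m^-)=0$. This is a contradiction. ∎

### Part (b)

Let $\mathcal I$ be the Cramér transform of $f(\sqrt2W_1)$. It is nonnegative and smooth on $(-1,1)$. Choose $\vartheta\in C_c^\infty(-1,1)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-\frac12,\frac12]$. Put $\mathcal G(m)=-(\vartheta\mathcal I)(z(m))$.

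By (S), (F) and the Gibbs variational inequality, a path from $m_{\mathbf 0}$ has running cost at least $\mathcal I(z(m_1))$. Hence $U(m_{\mathbf 0})\ge0$. By (F) and the Gibbs variational formula,
$$U^N(\mathbf 0)=-\frac1N\log\mathbb E\,e^{N(\vartheta\mathcal I)(Z_N)},$$
where $Z_N$ is the mean of $N$ independent copies of $f(\sqrt2W_1)$.

For $|z|\le\frac14$, tilt each copy exponentially so that its mean is $z$. By the definition of $\mathcal I$, the density of the tilted product law is at most $e^{N\mathcal I(Z_N)}$. Since $|f|\le1$, Chebyshev's inequality under the tilted law gives
$$\mathbb E\big[e^{N\mathcal I(Z_N)};\ |Z_N-z|<2/\sqrt N\big]\ge\tfrac34 .$$
For large $N$, sum this over at least $c\sqrt N$ disjoint intervals of this form contained in $[-\frac12,\frac12]$. We obtain $\mathbb E\,e^{N(\vartheta\mathcal I)(Z_N)}\ge c'\sqrt N$, which proves the claim. ∎
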